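\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{An exact solution of the infinite-bin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the infinite-bin model for an arbitrary law of the moves. Its successive bins, recorded with the order of arrival of their balls, form a monotone Markov chain whose transition probabilities are products. This chain yields an explicit Fredholm determinant, entire in all the parameters. The zeros of the determinant give the spectrum of the model, and its minors give the stationary distribution and the speed. We also prove polynomial bounds on the grand coupling time of the chain of bins and on the mixing time of the finite-ball model. As an application, the growth rate $C(p)$ of the longest path in a Barak-Erd\H{o}s graph is a ratio of two explicit series in $q=1-p$. It is meromorphic for $|q|<1$, and the unit circle is its natural boundary.
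\end{abstract}

\maketitle

\section{Introduction}

The infinite-bin model is a Markov chain on configurations of balls in a row of bins. At each step one draws an integer $k$ from a law $\mu$, finds the $k$'th ball from the front, and drops a new ball in the bin just ahead of it. The model is due to Foss and Konstantopoulos~\cite{FK}, and the case of a uniform law goes back to Aldous and Pitman~\cite{AP}. When $\mu$ is geometric with parameter $p$, the front records the length of the longest path in the Barak-Erd\H{o}s graph~\cite{BE}. This is the graph on $\{1,\dots,t\}$ in which each edge $i\to j$ with $i<j$ is present independently with probability $p$. The speed of the front is then the constant $C(p)$ of Newman~\cite{Ne}.

Counting bins instead of balls leads to the Hilbert-Galton board of Ayyer and Ramassamy~\cite{AR}. They found the stationary distribution, the spectrum and the grand coupling time of its finite-ball projections. They also pointed out that for the infinite-bin model itself, neither a formula for the stationary distribution nor the spectrum was known. The purpose of this paper is to obtain both.

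The literature on the model is surveyed in~\cite{survey}. A stationary version and a central limit theorem were obtained in~\cite{FK} when $\mu$ has finite mean and $\mu(1)>0$, and the second condition was lifted in~\cite{FZ} using the coupling words of~\cite{CR}. Mallein and Ramassamy~\cite{MR1,MR2} proved that the speed exists for every $\mu$, and wrote it as a sum over a class of words defined through the dynamics. They deduced that $C$ is analytic on $(0,1]$, with integer Taylor coefficients at $p=1$. The perfect simulation algorithm of~\cite{perfect} gives access to $C(p)$ at a cost which is at least exponential in $1/p$. Explicit speeds are known for a deterministic limit of the model~\cite{RT}, and for the variant of the graph problem in which missing edges may be used with weight zero~\cite{Du}.

We follow the model from one bin to the next, rather than from one time to the next. With a suitable encoding of a bin, this gives a Markov chain whose transition probabilities factorize (Theorem~\ref{thm:bin}). From it we build an entire function $\Delta$, which determines the spectrum (Theorem~\ref{thm:spectrum}) as well as the stationary distribution and the speed (Theorem~\ref{thm:stat}). No moment condition on $\mu$ is needed. The new chain is monotone and couples in polynomial time (Theorem~\ref{thm:coupling}), and this implies that the finite-ball model mixes rapidly (Theorem~\ref{thm:mixing}). For Barak-Erd\H{o}s graphs we obtain a formula for $C(p)$ and its full domain of meromorphy (Theorem~\ref{thm:BE}).

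Related changes of viewpoint appear in~\cite{MR1}, where the finite-ball chain is observed at the times when a bin freezes, and in the car model of~\cite{RT}. To our knowledge the encoding and its product structure are new. The use of periodic orbits and of a determinant to describe a spectrum is borrowed from the theory of dynamical systems~\cite{Ru}.

\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the definitions, the results and some examples. In Section~\ref{sec:bin} we study the chain of bins, its determinant and its grand coupling time. In Section~\ref{sec:ibm} we return to the infinite-bin model and prove the remaining theorems.

\section{Statement and discussion of the results}
\label{sec:results}

\subsection{The bin chain and its determinant}

Bins are indexed by $\Z$, and the system grows upwards. A \emph{configuration} $X$ has a \emph{front} $f(X)\in\Z$. The bins above the front are empty, and every other bin contains a positive, possibly infinite, number of balls. Let $N_j(X)$ be the number of balls in the bins of index at least $j$. The \emph{move} $\Phi_k$ adds a ball just above the bin containing the $k$'th highest ball, so that
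\begin{equation}\label{eq:move}
N_j(\Phi_kX)=N_j(X)+\one_{\{k\le N_{j-1}(X)\}}.
\end{equation}
The infinite-bin model is the chain $X_t=\Phi_{\xi_t}X_{t-1}$, where the $\xi_t$ are independent with law $\mu$. We always take $f(X_0)=0$. The \emph{speed} is the almost sure limit $v$ of $f(X_t)/t$, which exists by~\cite{MR1}.

Write $x_k=\mu(k)$ and $F(s)=x_1+\dots+x_s$, with $F(0)=0$. Let $\kappa$ be the smallest atom of $\mu$, and set $S_*=\{0,\dots,\kappa-1\}$. We call $\mu$ \emph{nondegenerate} if it has at least two atoms.

\begin{defn}
For $j\ge1$, the \emph{$j$'th list} consists of all the balls ever added to bins of index at least $j$, numbered from $0$ in order of arrival. Let $S_j\subset\Z_{\ge0}$ be the set of the numbers of those balls which land in bin $j$. We call $(S_j)$ the \emph{bin chain}.
\end{defn}

For instance, if the first balls land in the bins $1,1,2,1,2,3$, then $S_1$ begins with $0,1,3$ and $S_2$ begins with $0,1$. The final content of bin $j$ is $|S_j|$.

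For $S\subset\Z_{\ge0}$, let $\varphi_S(0)<\varphi_S(1)<\cdots$ enumerate the complement of $S$. If $S=\Z_{\ge0}$, we set $\varphi_S=\infty$ and $F(\infty)=1$. The ball numbered $s$ in the $(j+1)$'th list is numbered $\varphi_{S_j}(s)$ in the $j$'th list.

\begin{thm}\label{thm:bin}
The sets $S_j$ contain $S_*$ and form a Markov chain. Given $S_1,\dots,S_j$, the integers $s\ge0$ belong to $S_{j+1}$ independently of each other, with probabilities
\[
1-\frac{F(s)}{F(\varphi_{S_j}(s))}.
\]
\end{thm}

Let $\cS$ be the set of finite subsets of $\Z_{\ge0}$ that contain $0$. For $S,S'\in\cS$, define
\begin{equation}\label{eq:K}
K(S,S')=\prod_{s\in S}\bigl(F(\varphi_{S'}(s))-F(s)\bigr).
\end{equation}
For a finite family $\cF\subset\cS$ with $\#\cF$ members, set
\[
D(\cF)=(-1)^{\#\cF}\det\bigl(K(S,S')\bigr)_{S,S'\in\cF},
\qquad \|\cF\|=\sum_{S\in\cF}|S|,
\]
with $D(\emptyset)=1$. Our main object is
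\begin{equation}\label{eq:Delta}
\Delta(z,u)=\sum_{\cF}D(\cF)\,z^{\|\cF\|}u^{\#\cF}.
\end{equation}
This is the Fredholm determinant $\det(I-uK_z)$ of the kernel $K_z(S,S')=z^{|S|}K(S,S')$. The definitions make sense for any complex sequence $x=(x_k)$.

\begin{prop}\label{prop:entire}
The series~\eqref{eq:Delta} converges absolutely for all $(z,u,x)\in\C^2\times\ell^1$, and its sum is holomorphic on this space.
\end{prop}

\subsection{Spectrum and stationary distribution}

If $x$ is supported on $[1,n]$, the top $n$ balls form a composition of $n$ which evolves as a Markov chain. Denote its transition matrix by $P_n$. The generator of the continuous-time version is $P_n-F(n)I$. Let $P_n(u)$ be obtained from $P_n$ by giving an extra factor $u$ to every move that creates a new bin.

For a composition $c=(c_1,\dots,c_r)$, possibly empty, write $\sigma_i=c_1+\dots+c_i$ and $|c|=\sigma_r$. Let $e_c(X)$ be the indicator that the top $r$ nonempty bins of $X$, read from the front, contain $c_1,\dots,c_r$ balls. For the model started from $X$, set
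\[
G_{c,X}(z,u)=\sum_{t\ge0}z^t\,\E\bigl[u^{f(X_t)}e_c(X_t)\bigr].
\]

\begin{thm}\label{thm:spectrum}
\mbox{}
\begin{enumerate}
\item If $x$ is supported on $[1,n]$, then $\det(I-zP_n(u))=\Delta(z,u)$.
\item Let $\mu$ be arbitrary and $u\in\C$. For all $c$ and $X$, the function $z\mapsto\Delta(z,u)G_{c,X}(z,u)$ extends to an entire function. Conversely, every zero of $\Delta(\cdot,u)$ is a pole of some $G_{c,X}(\cdot,u)$.
\end{enumerate}
\end{thm}

Thus the nonzero eigenvalues of $P_n$ are the numbers $\lambda$ such that $\Delta(1/\lambda,1)=0$, with the same multiplicities. For infinite support, these numbers form the spectrum in the following sense. For every $\varepsilon>0$, the probability $\E\,e_c(X_t)$ is a finite sum of terms $t^i\lambda^t$ with $|\lambda|\ge\varepsilon$, up to an error $O(\varepsilon^t)$, and each such $\lambda$ occurs for some $c$ and $X$. By Hurwitz's theorem, they are also the nonzero limit points of the eigenvalues of the finite-ball chains obtained by truncating $\mu$.

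To describe the stationary distribution, set
\[
Z_S=-\sum_{\cF\ni S}D(\cF),\qquad Z=\sum_{S\in\cS}|S|\,Z_S=-\partial_z\Delta(1,1).
\]

\begin{thm}\label{thm:stat}
Let $\mu$ be nondegenerate. Then $Z>0$ and the following holds.
\begin{enumerate}
\item The bin chain has a unique stationary distribution $\nu$ on $\cS$, and $\nu(S)$ is proportional to $Z_S$.
\item The speed is
\begin{equation}\label{eq:speed}
v=\frac1{\E_\nu|S|}=\frac{\partial_u\Delta(1,1)}{\partial_z\Delta(1,1)}.
\end{equation}
\item For every $c=(c_1,\dots,c_r)$ with $r\ge1$ and every initial configuration, $\E\,e_c(X_t)$ converges exponentially fast to
\begin{equation}\label{eq:pi}
\pi(c)=\frac1Z\sum_{S\supset S_*}Z_S\sum_{T_1,\dots,T_r}
\frac{K(T_1,T_2)\cdots K(T_{r-1},T_r)\,K(T_r,S)}{\prod_{s=0}^{|c|}F(\varphi_S(s))},
\end{equation}
where $T_i\in\cS$ ranges over the subsets of $[0,\sigma_i)$ with $c_i$ elements.
\end{enumerate}
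\end{thm}

The $e_c$ span the functions of finitely many top balls. Hence~\eqref{eq:pi} determines the stationary distribution of the model seen from its front. The determinant also gives the fluctuations of the front.

\begin{cor}\label{cor:clt}
Let $\mu$ be nondegenerate. Let $z(u)$ be the zero of $\Delta(\cdot,u)$ near $1$, for $u$ near $1$, and set $\Lambda(\theta)=-\log z(e^\theta)$. Uniformly for $\theta$ in a complex neighbourhood of $0$,
\[
\log\E\,e^{\theta f(X_t)}=t\Lambda(\theta)+O(1).
\]
In particular, $(f(X_t)-vt)/\sqrt t$ converges in law to a centred Gaussian variable of variance $\Lambda''(0)$.
\end{cor}

\begin{ex}
Let $\mu$ be uniform on $\{1,2,3\}$. The element $2$ belongs to $S_{j+1}$ with probability $1/3$. The element $1$ belongs to it with probability $1/2$ if $S_j=\{0\}$, and $2/3$ otherwise. Hence $\nu(\{0\})=1/4$ and $v=24/47$. By~\eqref{eq:pi}, the front bin contains one ball with probability $27/47$ and two balls with probability $15/47$.
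\end{ex}

\begin{ex}
Suppose that $x$ has $d$ atoms, all in $[1,n]$. Then $K(S,S')$ depends on $S'$ only through the numbers $|S'\cap[0,k)|$, where $k$ is an atom. So $\Delta$ reduces to a determinant of size at most $n^d$, although $P_n$ has size $2^{n-1}$. For the atoms $1$ and $n$, summing the rows with $|S|=i$ gives
\[
\Delta(z,u)=\det\bigl(\delta_{ih}-u z^i x_n^{i-1}b_{ih}\bigr)_{1\le i,h\le n},
\]
where $b_{ih}=x_1\binom h{i-1}$ for $h<n$ and $b_{in}=(x_1+x_n)\binom{n-1}{i-1}$.

For $n=4$ and rates $x_1=x_4=1$, this yields
\[
\Delta(z,1)=(1-2z)(1+z-2z^3-3z^4-z^5+z^6).
\]
The sextic is irreducible modulo $2$, and has an irreducible factor of degree $5$ modulo $3$. Its Galois group is therefore doubly transitive on six points, hence not solvable. In contrast with the Hilbert-Galton board, the eigenvalues cannot in general be expressed by radicals.
\end{ex}

\subsection{Coupling and mixing}

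Let $(U_{j,s})$ be independent uniform variables on $[0,1]$. The bin chain can be realized from any starting set by the rule
\begin{equation}\label{eq:update}
S_{j+1}=\bigl\{s:\ U_{j+1,s}>F(s)/F(\varphi_{S_j}(s))\bigr\}.
\end{equation}
Since $\varphi_S$ increases with $S$, this rule preserves inclusion. All trajectories lie between the trajectory $S^-_j$ started from $S^-_0=S_*$ and the trajectory $S^+_j$ started from $S^+_0=\Z_{\ge0}$. The \emph{grand coupling time} $\tau$ is the first $j$ such that $S_j^-=S_j^+$.

\begin{thm}\label{thm:coupling}
If $\mu$ has finite mean $m$, then $\sum_{j\ge1}\E|S_j^+\setminus S_j^-|\le m^2$. Consequently $\E\tau\le1+m^2$.
\end{thm}

Monotone coupling from the past~\cite{PW} therefore produces an exact sample of $\nu$ in $O(m^2)$ steps on average. A step involves only the set $\{s:U_{j,s}>F(s)\}$, whose mean size is $m$. For the geometric law, this samples a variable of mean $1/C(p)$ at a cost polynomial in $1/p$.

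\begin{thm}\label{thm:mixing}
Let $\mu$ be supported on $[1,n]$, with $\max_kx_k\le1-\varepsilon$. The total variation mixing time of $P_n$ is $O(n^6/\varepsilon^2)$, with an absolute implied constant.
\end{thm}

In particular the absolute spectral gap of $P_n$ is at least of order $\varepsilon^2/n^6$. We do not claim that the exponents in these two theorems are optimal.

\subsection{Barak-Erd\H{o}s graphs}

For the geometric law $x_k=(1-q)q^{k-1}$ with $q=1-p$, the kernel is
\[
K(S,S')=\prod_{s\in S}\bigl(q^s-q^{\varphi_{S'}(s)}\bigr).
\]

\begin{thm}\label{thm:BE}
For every $p\in(0,1]$,
\begin{equation}\label{eq:C}
C(p)=\frac{\sum_\cF\#\cF\,D(\cF)}{\sum_\cF\|\cF\|\,D(\cF)}.
\end{equation}
The numerator and the denominator are power series in $q$ with integer coefficients which converge for $|q|<1$. Hence $C(1-q)$ extends meromorphically to the unit disc. It has no meromorphic continuation across any point of the unit circle.
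\end{thm}

For example, the sets $\{0\}$, $\{0,1\}$ and $\{0,2\}$ give
\[
C(1-q)=\frac{1-q^2+O(q^3)}{1+q-q^2+O(q^3)}=1-q+q^2+O(q^3),
\]
in agreement with~\cite{FK}. The theorem shows that $C$ is not algebraic and satisfies no linear differential equation with polynomial coefficients. It also identifies the radius of convergence of the Taylor series studied in~\cite{MR1}: it is the least modulus of a pole, or $1$ if there is none. We do not locate the poles. By Corollary~\ref{cor:clt}, the variance in the central limit theorem for the longest path~\cite{DFK} is $\Lambda''(0)$, which is meromorphic in the disc as well.

\section{The bin chain}
\label{sec:bin}

\subsection{The Markov property}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
The move $\Phi_\kappa$ raises the sum of the positions of the top $\kappa$ balls, and no move lowers it. So the front tends to infinity and every list is infinite. By~\eqref{eq:move}, the ball numbered $s$ in the $j$'th list lands in bin $j$ if and only if its move is larger than $s$. In particular $S_j\supset S_*$.

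Fix $j\ge1$. Let $L_t$ be the minimum of $j+1$ and of the index of the bin that receives the $t$'th ball. Let $\mathcal G$ be the $\sigma$-field generated by all the $L_t$. The sets $S_1,\dots,S_j$ are $\mathcal G$-measurable. The value of $L_{t+1}$ records which of the intervals
\[
[1,N_j(X_t)]\quad\text{and}\quad\bigl(N_i(X_t),N_{i-1}(X_t)\bigr],\quad i\le j,
\]
contains $\xi_{t+1}$. These intervals are determined by $L_1,\dots,L_t$. Therefore, given $\mathcal G$, the $\xi_t$ are independent and each has the law $\mu$ conditioned on its interval.

If the ball added at time $t+1$ is numbered $s$ in the $(j+1)$'th list, its interval is $[1,N_j(X_t)]=[1,\varphi_{S_j}(s)]$. Its move thus exceeds $s$ with conditional probability $1-F(s)/F(\varphi_{S_j}(s))$.
\end{proof}

\begin{rem}\label{rem:start}
Let $S_0\supset S_*$. Suppose that bin $0$ is infinite, and that the $\xi_{s+1}$ are independent with the law $\mu$ conditioned on $[1,\varphi_{S_0}(s)]$. The proof is unchanged, because $N_j(X_s)\le s<\varphi_{S_0}(s)$ for $j\ge1$. Moreover $S_1=\{s:\xi_{s+1}>s\}$. So $(S_j)_{j\ge0}$ is the bin chain started from $S_0$.
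\end{rem}

\subsection{The determinant}

\begin{lem}\label{lem:bound}
Let $R\ge1$ and let $y\in\ell^1$ be nonnegative. There is a summable function $\gamma$ on $\cS$ such that, whenever $|x_k|\le y_k$ for all $k$,
\[
R^{|S|}|K(S,S')|\le\gamma(S)\,e^{|S'|}.
\]
The sum of $\gamma$ is locally bounded as a function of $y$.
\end{lem}

\begin{proof}
We have $s<\varphi_{S'}(s)\le s+|S'|$, so we may take
\[
\gamma(S)=R^{|S|}\sum_{h\ge1}e^{-h}\prod_{s\in S}(y_{s+1}+\dots+y_{s+h}).
\]
Choose $s_0$ such that $R\sum_{k>s_0}y_k<1/2$. The same $s_0$ works in a neighbourhood of $y$. Then
\[
\sum_S\gamma(S)\le\sum_{h\ge1}e^{-h}\prod_{s\ge0}\bigl(1+R(y_{s+1}+\dots+y_{s+h})\bigr)
\le(1+R\|y\|_1)^{s_0}\sum_{h\ge1}e^{-h/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entire}]
Apply Lemma~\ref{lem:bound} with $eR$ in place of $R$. Conjugating $K$ by the diagonal matrix with entries $e^{|S|}$ and using Hadamard's inequality, we get
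\begin{equation}\label{eq:hadamard}
R^{\|\cF\|}|D(\cF)|\le r^{r/2}\prod_{S\in\cF}\gamma(S),\qquad r=\#\cF.
\end{equation}
For $|z|\le R$, the series~\eqref{eq:Delta} is thus dominated by $\sum_r r^{r/2}(|u|\sum_S\gamma(S))^r/r!$. Its partial sums are polynomials, and they are locally uniformly bounded on $\C^2\times\ell^1$. Their limit is therefore holomorphic.
\end{proof}

From now on, $\mu_n$ denotes $\mu$ conditioned on $[1,n]$, for $n\ge\kappa$. These laws are dominated by $y=x/x_\kappa$. By~\eqref{eq:hadamard} and dominated convergence, $\Delta$ and the $Z_S$ for $\mu_n$ converge to those for $\mu$. The convergence is locally uniform in $(z,u)$, and the $Z_S$ are dominated by a summable sequence.

Let $\cS_*$ be the set of finite sets containing $S_*$. If $S'\notin\cS_*$, then $\varphi_{S'}(0)<\kappa$ and the column $K(\cdot,S')$ vanishes. So $\Delta$ is also the determinant of the kernel restricted to $\cS_*$, and $Z_S=0$ outside $\cS_*$. Let $M(S',S)$ be the probability of a transition of the bin chain from $S'$ to $S$.

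\begin{lem}\label{lem:conj}
The matrix $M$ is stochastic on $\cS_*$, and $M(S',S_*)>0$ for every $S'\in\cS_*$. Moreover
\[
M(S',S)=\frac{w(S)}{w(S')}K(S,S'),\qquad\text{where }w(S)=\prod_{s\in S\setminus S_*}\frac1{F(s)}.
\]
\end{lem}

\begin{proof}
We have $F(\varphi_{S'}(s))\ge x_\kappa$ and $\sum_s\bigl(F(\varphi_{S'}(s))-F(s)\bigr)\le|S'|$. So the next state is almost surely finite. For large $N$, the probability that it agrees with $S$ on $[0,N)$ is
\[
K(S,S')\,\frac{\prod_{s<N,\,s\notin S}F(s)}{\prod_{s<N}F(\varphi_{S'}(s))}
=K(S,S')\,\frac{w(S)}{w(S')}\prod_{N\le s<N+|S'|}\frac1{F(s)}.
\]
Let $N\to\infty$ to obtain the formula. Finally $K(S_*,S')=\prod_{s<\kappa}F(\varphi_{S'}(s))>0$.
\end{proof}

We will use Fredholm's theorem~\cite{Fr} in the following form. Suppose that a countable matrix $B$ satisfies $|B(S,S')|\le\gamma(S)$ with $\gamma$ summable. If $\det(I-B)=0$, then $B\psi=\psi$ for some nonzero summable $\psi$.

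Take $|z|\le1$ and $R=\max(e,1/x_\kappa)$. By Lemma~\ref{lem:bound}, the theorem applies to $R^{|S|-|S'|}K_z(S,S')$ restricted to any $\cS'\subset\cS_*$. Since $w(S)\le R^{|S|}$, Lemma~\ref{lem:conj} gives the following conclusion. If the determinant of $I-K_z$ on $\cS'$ vanishes, there is a nonzero summable $\rho$ on $\cS'$ such that
\begin{equation}\label{eq:eigen}
\rho(S)=z^{|S|}\sum_{S'\in\cS'}\rho(S')M(S',S),\qquad S\in\cS'.
\end{equation}

\begin{lem}\label{lem:zeros}
We have $\Delta(1,1)=0$, $Z_S\ge0$ and $Z_{S_*}>0$. The unique stationary distribution of $M$ is proportional to $(Z_S)$. If $\mu$ is nondegenerate, the only zero of $\Delta(\cdot,1)$ in the closed unit disc is a simple zero at $z=1$.
\end{lem}

\begin{proof}
For $\mu_n$, the rows of $K$ with $S\not\subset[0,n)$ vanish, and $M$ restricts to a finite stochastic matrix. Hence $\Delta(1,1)=0$, and $Z_S$ is the principal minor of $I-M$ obtained by deleting $S$. By the Markov chain tree theorem,
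\[
Z_S\ge0\qquad\text{and}\qquad Z_S=\sum_{S'}Z_{S'}M(S',S).
\]
These three relations pass to the limit $n\to\infty$.

Since $\Delta(1,1)=0$, the number $Z_{S_*}$ is the determinant of $I-K$ on $\cS_*\setminus\{S_*\}$. If it were zero, \eqref{eq:eigen} would give
\[
\sum_S|\rho(S)|\le\sum_{S'}|\rho(S')|\bigl(1-M(S',S_*)\bigr)<\sum_S|\rho(S)|,
\]
which is absurd. So $Z>0$, and the zero at $z=1$ is simple. The stationary distribution is unique because $S_*$ is accessible from every state.

Now suppose that $\Delta(z,1)=0$ with $|z|\le1$, and use~\eqref{eq:eigen} with $\cS'=\cS_*$. Summing absolute values shows that $|z|=1$ and that there is no cancellation in any of the sums. Thus $\rho(S_*)\ne0$, and the argument of $\rho$ increases by $|S|\arg z$ along each possible transition to $S$ from a state where $\rho\ne0$. The loop at $S_*$ gives $z^\kappa=1$. If $l>\kappa$ is another atom, the cycle $S_*\to S_*\cup\{l-1\}\to S_*$ is possible and gives $z^{2\kappa+1}=1$. Hence $z=1$.
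\end{proof}

\subsection{Grand coupling time}

The proof combines the monotonicity of the bin chain with that of the infinite-bin model. Write $X\preceq Y$ if $N_j(X)\le N_j(Y)$ for all $j$, and let $\Theta$ shift a configuration up by one bin. By~\eqref{eq:move}, each $\Phi_k$ preserves $\preceq$, commutes with $\Theta$, and satisfies $X\preceq\Phi_kX\preceq\Theta X$.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Set $V_J^\pm=\sum_{j=1}^J|S_j^\pm|$, with $V_J^\pm=0$ for $J\le0$. Then
\[
a_J:=\sum_{j=1}^J\E|S_j^+\setminus S_j^-|=\E V_J^+-\E V_J^-.
\]
This quantity is nondecreasing in $J$, and we may estimate it using any coupling of the two chains.

Start two infinite-bin models $X^+$ and $X^-$ from an infinite bin at $0$. The first one uses the moves $\xi_{s+1}$. The second one uses $\xi_{s+1}$ if $\xi_{s+1}\le s+\kappa$, and otherwise an independent move drawn from $\mu$ conditioned on $[1,s+\kappa]$. By Remark~\ref{rem:start}, their bin chains have the laws of $S^+$ and $S^-$.

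Let $Q$ be the number of steps at which the moves differ. It is a sum of independent Bernoulli variables, with mean $m-\kappa$, so $\|Q\|_2\le m-1/2$. Each such step costs at most one shift, and therefore $X_t^-\preceq\Theta^QX_t^+$ for all $t$. For $J\ge0$ we have $V_J^\pm=\lim_t\bigl(t-N_{J+1}(X_t^\pm)\bigr)$. It follows that $V_J^-\ge V^+_{J-Q}$, and hence
\[
\sum_{J=1}^{J'}(V_J^+-V_J^-)\le Q\,V^+_{J'}.
\]
By~\eqref{eq:update}, $|S_j^+|$ is dominated by a sum of independent Bernoulli variables with mean $m$. Thus $\|V^+_{J'}\|_2\le J'(m+1/2)$. The Cauchy--Schwarz inequality shows that the Ces\`aro means of $(a_J)$ are at most $m^2$, and so is its limit. Finally $\mathbb P(\tau>j)\le\E|S_j^+\setminus S_j^-|$.
\end{proof}

\section{The infinite-bin model}
\label{sec:ibm}

\subsection{Spectrum for finite support}

We show that both determinants count the same periodic histories.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(1)]
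For $a,b\ge1$, let $\mathcal H_{a,b}$ be the set of maps $g:\Z\to\Z$ with two properties: $g(t+a)=g(t)+b$ for all $t$, and for every $t$ there is $s<t$ with $g(s)=g(t)-1$. We think of $g(t)$ as the bin that receives a ball at time $t$. Set
\[
\alpha_t=\#\{s<t:g(s)\ge g(t)\},\qquad\beta_t=\#\{s<t:g(s)\ge g(t)-1\},
\]
and $W(g)=\prod_{t=1}^a(F(\beta_t)-F(\alpha_t))$.

\emph{Step 1: the coefficient of $u^b$ in $\tr P_n(u)^a$ is the sum of $W$ over $\mathcal H_{a,b}$ modulo additive constants.}
The balls added before time $t$ form a configuration, in which the move $k$ adds a ball to bin $g(t)$ exactly when $\alpha_t<k\le\beta_t$. So $g$, together with a periodic choice of such moves in $[1,n]$, gives a closed path of length $a$ of the $n$-ball chain which creates $b$ bins.

Conversely, take a closed path of length $a$. It creates $b\ge1$ bins, because every move raises the sum of the positions of the top $n$ balls. Repeat it periodically in both directions, and let $g(t)$ be the bin that receives the $t$'th ball. This defines $g$ up to an additive constant. The chain always retains the $n$ highest balls, and the balls present in the remote past are arbitrarily low. So its state at time $t$ consists of the $n$ highest among the $g(s)$ with $s\le t$. Hence $g\in\mathcal H_{a,b}$, and the two constructions are inverse to each other.

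\emph{Step 2: the coefficient of $z^a$ in $\tr K_z^b$ is the sum of $W$ over $\mathcal H_{a,b}$ modulo time translations.}
For $j\in\Z$, the times with $g(t)\ge j$ form a list, from which we define $S_j\in\cS$ as before. The sequence $(S_j)$ is $b$-periodic. The times with $1\le g(t)\le b$ represent each residue modulo $a$ once, so $|S_1|+\dots+|S_b|=a$. If $g(t)=j$ and $t$ is numbered $s$ in the $j$'th list, then $\alpha_t=s$ and $\beta_t=\varphi_{S_{j-1}}(s)$. Therefore $W(g)=\prod_{j=1}^bK(S_j,S_{j-1})$.

Conversely, take a $b$-periodic sequence in $\cS$ with total size $a$ per period. For each $j$ take a copy of $\Z_{\ge0}$, and embed the $(j+1)$'th copy in the $j$'th by $\varphi_{S_j}$. The union of the copies is totally ordered and has no maximum. Since $\varphi_{S_j}(s)>s$, it has no minimum, and every element $t$ belongs to a last copy, whose index we call $g(t)$.

All the maps $\varphi_{S_j}$ are translations beyond a fixed integer, so any two elements have finitely many elements between them. The union is thus isomorphic to $\Z$, uniquely up to translation. Raising $j$ by $b$ is an order automorphism which moves elements forward and has $a$ orbits, so it is the translation by $a$. Finally, the first element of each list precedes the whole of the next list. Hence $g\in\mathcal H_{a,b}$, and it has the prescribed sets $S_j$.

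\emph{Step 3.}
The group $\Z^2$ acts on $\mathcal H_{a,b}$ by translating time and adding constants, and it preserves $W$. For each orbit there is $d\ge1$ such that the smallest period is $(a/d,b/d)$. The orbit then contains $a/d$ classes modulo constants and $b/d$ classes modulo time translations. Consequently
\[
\sum_{a\ge1}\frac{z^a}a\tr P_n(u)^a=\sum_{b\ge1}\frac{u^b}b\tr K_z^b .
\]
Only finitely many rows of $K$ are nonzero, so the two sides are $-\log\det(I-zP_n(u))$ and $-\log\Delta(z,u)$.
\end{proof}

\subsection{Spectrum for arbitrary support}

We first compute the action of a move on the functions $e_c$. For $c=(c_1,\dots,c_r)$ with $r\ge1$, let $c^i$ be obtained by lowering the $i$'th part by one. According to the bin that receives the new ball, the function $X\mapsto u^{f(\Phi_kX)-f(X)}e_c(\Phi_kX)$ equals
\begin{multline}\label{eq:action}
\sum_{i<r}\one_{\{\sigma_i\le k<\sigma_{i+1}\}}e_{c^i}
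+\one_{\{k\ge|c|\}}e_{c^r}\\
-\sum_{b\ge1:\ |c|-1+b<k}e_{(c^r,b)}
+\sum_{b\ge1:\ |c|+b<k}e_{(c,b)}.
\end{multline}
The two middle terms correspond to the $r$'th bin, and the last term to the bins below it. If $c_i=1$ and $i\ge2$, the terms containing $c^i$ are omitted. If $c_1=1$, the first part is deleted in $c^1$, and the terms containing $c^1$ are multiplied by $u$. For $c=\emptyset$, the function equals $ue_\emptyset+(1-u)\sum_{1\le b<k}e_{(b)}$.

Regard each term $e_{c'}$ as an edge $c\to c'$ labelled $k$, whose weight is $x_k$ times its coefficient. Then $\E[u^{f(X_t)}e_c(X_t)]$ is the total weight of the paths of length $t$ from $c$ which end at some $c'$ with $e_{c'}(X_0)=1$. Two properties can be read off from~\eqref{eq:action}.
\begin{enumerate}
\item[(a)] An edge $c\to c'$ labelled $k$ which appends a part satisfies $|c'|<k$. Every other edge, except the loop at $\emptyset$, lowers a part which is at most $k$. No edge increases a part.
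\item[(b)] At most three edges labelled $k$ end at a given $c'$: one from the first line of~\eqref{eq:action}, and one from each of the last two sums. The edges leaving $\emptyset$ do not raise this count.
\end{enumerate}

\begin{lem}\label{lem:paths}
Let $R\ge1$ and let $y\in\ell^1$ be nonnegative. The following holds for all large $n$. Let $c$ have $r$ parts, and consider the paths of length $t$ from $c$ whose intermediate vertices have size greater than $n$ and whose endpoint $c'$ satisfies $e_{c'}(X)=1$. The sum of the absolute values of their weights is at most $C_rR^{-t}$, uniformly in $X$, in $|u|\le R$ and in $|x_k|\le y_k$.
\end{lem}

\begin{proof}
The endpoint has at most $r+t$ parts. By (b), at most $(r+t+1)3^t$ of these paths carry a given sequence of labels. Each coefficient is bounded by $1+R$.

Let $L\le n$. Suppose that a path has $\alpha$ labels at most $L$, and $\beta$ labels greater than $n$. Consider its first $t-1$ steps. By (a), those which append a part have labels greater than $n$, so at most $r+\beta$ parts ever occur during these steps. Those with a label at most $L$ lower a part which is at most $L$, and this can happen at most $L$ times to each part. Hence $\alpha\le L(r+\beta)+1$.

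Set $\bar y(s)=\sum_{k>s}y_k$. For $\eta\ge1$, the indicator of this constraint is at most $\eta^{L(r+\beta)+1-\alpha}$. The sum of $y_{k_1}\cdots y_{k_t}$ over the possible sequences of labels is therefore at most
\[
\eta^{Lr+1}\bigl(\|y\|_1/\eta+\bar y(L)+\eta^L\bar y(n)\bigr)^t.
\]
Choose $\eta$, then $L$, then $n$ so large that the quantity in parentheses is at most $1/(6R(1+R))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(2)]
Fix $R>\max(1,|u|)$, take $y=x/x_\kappa$, and let $n\ge|c|$ be as in Lemma~\ref{lem:paths}. Let $\cL$ be the finite set of compositions of size at most $n$. Give every edge an extra factor $z$, and define for $c_0,c'\in\cL$:
\begin{itemize}
\item $B(c_0,c')$, the total weight of the paths of positive length from $c_0$ to $c'$ with no intermediate vertex in $\cL$;
\item $H_X(c_0)$, the total weight of the paths from $c_0$, possibly of length zero, which never return to $\cL$ and end at some $c''$ with $e_{c''}(X)=1$.
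\end{itemize}
By Lemma~\ref{lem:paths}, these functions are holomorphic for $|z|,|u|<R$. By dominated convergence, they are the locally uniform limits of the corresponding functions for $\mu_{n'}$ as $n'\to\infty$. Cutting paths at their visits to $\cL$ gives
\begin{equation}\label{eq:schur}
G_{c,X}=\bigl((I-B)^{-1}H_X\bigr)(c).
\end{equation}
Set $d(z,u)=\det(I-B)$. We claim that $d(\cdot,u)$ and $\Delta(\cdot,u)$ have the same zeros in $|z|<R$, with the same multiplicities.

First consider $\mu_{n'}$ with $n'>n$. The $e_{c'}$ with $|c'|<n'$ form a basis of the functions on compositions of $n'$. The matrix of $P_{n'}(u)$ in this basis is given by the edge weights, without the factor $z$. Let $A$ be its submatrix indexed by the $c'$ with $|c'|>n$. By Lemma~\ref{lem:paths}, the entries of $A^t$ are $O(R^{-t})$, so $\det(I-zA)\neq0$ for $|z|<R$. Part (1) and the Schur complement formula give
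\[
\Delta(z,u)=\det(I-zA)\,d(z,u).
\]
This proves the claim for $\mu_{n'}$. It follows for $\mu$ by Hurwitz's theorem, since $\Delta$ and $d$ equal $1$ at $z=0$.

By~\eqref{eq:schur} and the claim, $\Delta G_{c,X}$ is holomorphic in $|z|<R$. As $R$ is arbitrary, it is entire.

For the converse, let $X$ consist of $c'\in\cL$ on top of an infinite bin. Then $H_X(c_0)=e_{c_0}(X)$. So for $c\in\cL$, the function $G_{c,X}$ is the sum of the entries $(I-B)^{-1}(c,c_0)$ over the prefixes $c_0$ of $c'$. Hence every entry of $(I-B)^{-1}$ is one of the functions $G_{c,X}$ or a difference of two of them. At a zero of $d$, some entry has a pole.
\end{proof}

\subsection{Stationary distribution and speed}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
By Lemma~\ref{lem:zeros}, there is $\delta>0$ such that, for $u$ near $1$, the only zero of $\Delta(\cdot,u)$ in $|z|\le1+\delta$ is the simple zero $z(u)$. The same is true of $d(\cdot,u)$. Applying the residue theorem to~\eqref{eq:schur} with $c=\emptyset$, we obtain
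\[
\E\,u^{f(X_t)}=a(u)z(u)^{-t}+O\bigl((1+\delta)^{-t}\bigr)
\]
uniformly near $u=1$, where $a$ is holomorphic and $a(1)=1$. This gives the estimate. By Cauchy's formula, the $i$'th cumulant of $f(X_t)$ is $t\Lambda^{(i)}(0)+O(1)$. In particular $v=\Lambda'(0)$, and the central limit theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
The positivity of $Z$ and part (1) are contained in Lemma~\ref{lem:zeros}. For part (2), implicit differentiation gives
\[
v=\Lambda'(0)=\frac{\partial_u\Delta(1,1)}{\partial_z\Delta(1,1)}=\frac1Z\sum_SZ_S.
\]
In particular $v\,\nu(S)=Z_S/Z$.

By Theorem~\ref{thm:spectrum} and Lemma~\ref{lem:zeros}, $\E\,e_c(X_t)$ converges exponentially fast to minus the residue of $G_{c,X}(\cdot,1)$ at $z=1$. This residue is an integral over a small circle, so by~\eqref{eq:schur} it is the limit of the residues for $\mu_n$. The right-hand side of~\eqref{eq:pi} also passes to the limit, because $0\le K\le1$ and $F(\varphi_S(s))\ge x_\kappa$.

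We may therefore assume that $\mu$ has finite support. Then $1$ is a simple eigenvalue of $P_n$ for all large $n$, so the limit does not depend on the initial configuration. Call it $\pi(c)$, and start from an infinite bin at $0$.

Let $J_i$ be the number of balls in the top $r+1$ bins of $X_i$. If $e_c(X_i)=1$, then $J_i\ge\kappa$, since the front bin was created by a move of size at least $\kappa$. Set
\[
Y_t=\sum_{i<t}e_c(X_i)\,\frac{\one_{\{\xi_{i+1}\le J_i\}}}{F(J_i)}.
\]
Then $\E Y_t/t\to\pi(c)$ and $0\le Y_t/t\le1/x_\kappa$.

Consider a nonzero term for which the front of $X_i$ is at $j+r$. The ball added at time $i+1$ is the one numbered $|c|$ in the $(j+1)$'th list, and $J_i=\varphi_{S_j}(|c|)$. Conversely, the arrival of that ball gives a nonzero term with front $j+r$ exactly on the event
\[
E_j=\bigl\{\,|S_{j+r+1-l}\cap[0,\sigma_l)|=c_l\text{ for }1\le l\le r\,\bigr\}.
\]
Hence
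\[
Y_t=\sum_{j=1}^{f(X_t)}\frac{\one_{E_j}}{F(\varphi_{S_j}(|c|))}+O(1).
\]
The ergodic theorem for the finite bin chain now gives
\begin{equation}\label{eq:palm}
\pi(c)=v\sum_S\nu(S)\,\frac{\mathbb P(E_0\mid S_0=S)}{F(\varphi_S(|c|))}.
\end{equation}

Decompose $E_0$ according to the sets $T_l=S_{r+1-l}\cap[0,\sigma_l)$. Given $S_0=S$, a value of $T_r$ has probability
\[
K(T_r,S)\,\frac{\prod_{s\in[0,\sigma_r)\setminus T_r}F(s)}{\prod_{s<\sigma_r}F(\varphi_S(s))}.
\]
The set $[0,\sigma_r)\setminus T_r$ consists of the numbers $\varphi_{S_1}(s)=\varphi_{T_r}(s)$ with $s<\sigma_{r-1}$. So the numerator is the denominator of the analogous formula for $T_{r-1}$ given $S_1$. The product telescopes and ends with $T_1=[0,c_1)$, whose numerator is $1$. The probability of $(T_1,\dots,T_r)$ is thus
\[
\frac{K(T_1,T_2)\cdots K(T_r,S)}{\prod_{s<|c|}F(\varphi_S(s))}.
\]
This remains true if the numerator for some $T_l$ vanishes, because then $T_l\not\supset S_*$ and $K(T_{l-1},T_l)=0$. Substituting in~\eqref{eq:palm} gives~\eqref{eq:pi}.
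\end{proof}

\subsection{Mixing time}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $V_j$ be the number of balls ever added to bins of index at most $j$. Let $y_1,\dots,y_n$ be the positions of the top $n$ balls. Each ball counted by $V_1$ raises $\sum_i\min(y_i,1)$, so $V_1\le n^2$. For $j\ge2$ we have $V_j-V_{j-1}=|S_j|\le n$. The proof of Theorem~\ref{thm:bin} shows that $(S_j)$ is still the bin chain conditionally on $(V_1,S_1)$.

At a time $t\ge V_j+n$, at least $n$ balls lie above bin $j$. No later ball lands in bin $j$ or below, so exactly $t-V_j$ balls lie above it. The top $n$ balls are then determined by $t-V_j$ and $(S_i)_{i>j}$. It therefore suffices to couple two copies, started from arbitrary configurations, so that $(V_j,S_j)=(V'_j,S'_j)$ for some $j=O(n^5/\varepsilon^2)$ with probability at least $3/4$.

We first drive both bin chains by~\eqref{eq:update} with the same uniform variables. By Theorem~\ref{thm:coupling}, they agree after at most $1+n^2$ steps on average, and at that point $\E|V_j-V_j'|\le2n^2$.

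It remains to cancel the difference $V_j-V'_j$. Let $k$ be the least integer with $F(k)\ge\varepsilon/2$. Then $F(k)<1-\varepsilon/2$, so some $l>k$ has $x_l\ge\varepsilon/(2n)$. Set $s=l-1$. From any state $S$, the next state contains $s$ with probability at least $x_l$, and omits it with probability at least $F(s)\ge\varepsilon/2$.

Let $T\in\cS_*$ omit $s$, and write $s=\varphi_T(s_0)$. Adding $s$ to $T$ replaces $\varphi_T(i)$ by $\varphi_T(i+1)$ for $i\ge s_0$. Under~\eqref{eq:update}, the states $T$ and $T\cup\{s\}$ have the same successor with probability
\[
\prod_{i\ge s_0}\Bigl(1-\frac{F(i)}{F(\varphi_T(i))}+\frac{F(i)}{F(\varphi_T(i+1))}\Bigr)
\ge\prod_{i\ge s_0}\frac{F(\varphi_T(i))}{F(\varphi_T(i+1))}=F(s).
\]
Let $P(T,T')=M(S,T)M(T,T')$ be the law of the next two states after $S$. The preceding bounds give
\[
\sum_{T\not\ni s}\sum_{T'}\min\bigl(P(T,T'),P(T\cup\{s\},T')\bigr)\ge\delta:=\frac{\varepsilon^2}{4n}.
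\]
So two copies at $S$ can be coupled over two steps as follows. With probability $\delta$ they follow paths of the form $(T,T')$ and $(T\cup\{s\},T')$. With probability $\delta$ they do so with the roles exchanged. Otherwise they follow the same path.

The copies agree after each pair of steps, and $V_j-V_j'$ performs a lazy simple random walk. It hits zero within $O(n^4/\delta)$ steps with probability at least $7/8$. By Markov's inequality, the first phase lasts at most $8(1+n^2)$ steps with probability at least $7/8$. This gives the required coupling.
\end{proof}

\subsection{Barak-Erd\H{o}s graphs}

We use the following theorem of P\'olya~\cite{Po}; see also~\cite[Chapter~5]{Am}. A power series with integer coefficients which extends meromorphically to a simply connected domain of conformal radius greater than $1$ at the origin is a rational function.

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
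By~\cite{FK}, $C(p)$ is the speed for the geometric law. So~\eqref{eq:C} is~\eqref{eq:speed} for $p<1$, and both sides equal $1$ for $p=1$.

For $|q|\le\varrho<1$ we have $|x_k|\le2\varrho^{k-1}$. By~\eqref{eq:hadamard}, both series in~\eqref{eq:C} converge locally uniformly in the unit disc. Each $D(\cF)$ is a polynomial in $q$ with integer coefficients, divisible by $\prod_{S\in\cF}\prod_{s\in S}q^s$. Thus finitely many families contribute to each power of $q$, and both series have integer coefficients. The denominator equals $-1$ at $q=0$. Hence $C(1-q)$ is meromorphic in the disc and has integer Taylor coefficients.

Suppose that it extends meromorphically to a small disc centred on the unit circle. The union of the two discs is simply connected, and its conformal radius at $0$ exceeds $1$ by the Schwarz lemma. By P\'olya's theorem, $C$ is a rational function, and it has rational coefficients because its Taylor coefficients are integers. The limit of $C(p)/p$ as $p\to0$ would then be rational or infinite. But this limit equals $e$ by Newman's theorem~\cite{Ne}, a contradiction.
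\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Aldous and J. Pitman, The asymptotic speed and shape of a particle system, in \emph{Probability, Statistics and Analysis}, London Math. Soc. Lecture Note Ser. 79 (1983), 1--23.

\bibitem{Am} Y. Amice, \emph{Les nombres $p$-adiques}, Presses Universitaires de France, 1975.

\bibitem{AR} A. Ayyer and S. Ramassamy, The Hilbert-Galton board, arXiv:1711.08525.

\bibitem{BE} A. Barak and P. Erd\H{o}s, On the maximal number of strongly independent vertices in a random acyclic directed graph, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 508--514.

\bibitem{CR} K. Chernysh and S. Ramassamy, Coupling any number of balls in the infinite-bin model, \emph{J. Appl. Probab.} 54 (2017), 540--549.

\bibitem{DFK} D. Denisov, S. Foss and T. Konstantopoulos, Limit theorems for a random directed slab graph, \emph{Ann. Appl. Probab.} 22 (2012), 702--733.

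\bibitem{Du} K. Dutta, On limit constants in last passage percolation in transitive tournaments, preprint, 2020.

\bibitem{FK} S. Foss and T. Konstantopoulos, Extended renovation theory and limit theorems for stochastic ordered graphs, \emph{Markov Process. Related Fields} 9 (2003), 413--468.

\bibitem{perfect} S. Foss, T. Konstantopoulos, B. Mallein and S. Ramassamy, Estimation of the last passage percolation constant in a charged complete directed acyclic graph via perfect simulation, arXiv:2110.01559.

\bibitem{survey} S. Foss, T. Konstantopoulos, B. Mallein and S. Ramassamy, Last passage percolation and limit theorems in Barak-Erd\H{o}s directed random graphs and related models, arXiv:2312.02884.

\bibitem{FZ} S. Foss and S. Zachary, Stochastic sequences with a regenerative structure that may depend both on the future and on the past, \emph{Adv. in Appl. Probab.} 45 (2013), 1083--1110.

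\bibitem{Fr} I. Fredholm, Sur une classe d'\'equations fonctionnelles, \emph{Acta Math.} 27 (1903), 365--390.

\bibitem{MR1} B. Mallein and S. Ramassamy, Barak-Erd\H{o}s graphs and the infinite-bin model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1940--1967.

\bibitem{MR2} B. Mallein and S. Ramassamy, Two-sided infinite-bin models and analyticity for Barak-Erd\H{o}s graphs, \emph{Bernoulli} 25 (2019), arXiv:1712.09985.

\bibitem{Ne} C. M. Newman, Chain lengths in certain random directed graphs, \emph{Random Structures Algorithms} 3 (1992), 243--253.

\bibitem{Po} G. P\'olya, \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe, \emph{Math. Ann.} 99 (1928), 687--706.

\bibitem{PW} J. Propp and D. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} 9 (1996), 223--252.

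\bibitem{RT} S. Ramassamy and B. Terlat, Wall-crossing phenomenon for the liquid bin model, arXiv:2504.00301.

\bibitem{Ru} D. Ruelle, Zeta-functions for expanding maps and Anosov flows, \emph{Invent. Math.} 34 (1976), 231--242.

\end{thebibliography}

\end{document}
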